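\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\BB}{\mathbb}
\newcommand{\HC}{\BB H_{\BB C}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\TR}{\operatorname{TR}}
\newcommand{\M}{\operatorname{Mx}}
\newcommand{\DR}{\operatorname{Diag}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Mat}{\operatorname{Mat}}

\usepackage[OT2,T1]{fontenc}
\newcommand\textcyr[1]{{\fontencoding{OT2}\fontfamily{wncyr}\selectfont #1}}
\newcommand{\Zh}{\textit{\textcyr{Zh}}}
\newcommand{\Sh}{\textit{\textcyr{Sh}}}

\begin{document}

\title{\bf Quaternionic Analysis and Conformal Quantum Electrodynamics at One Loop}
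\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frenkel and Libine introduced conformally invariant multiplications of quaternionic functions. They conjectured that these are related to the $n$-photon diagrams of massless QED and are governed by cyclic $A_\infty$ relations. We construct the diagrams and an $A_\infty$-algebra made of them. On the compactified Minkowski space $U(2)$, with boundary conditions twisted by a number $q \ne 1$, the Cauchy-Fueter operator has a unique Green function. We prove that every one-loop diagram built from it is finite without any subtraction, and we evaluate it as a double Eisenstein sum. There is neither a conformal nor a chiral anomaly.

The $n$-photon diagrams turn out to be the operations of a conformally invariant cyclic $A_\infty$-structure on the quaternionic chain complex. This structure is polynomial in $q$. At $q=1$ it gives the multiplications of Frenkel and Libine, and at $q=0$ it gives the Yang-Mills operator.

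Then we sum the diagrams. For smooth non-abelian potentials the series converges in an explicit ball. Its exponential continues to a gauge and conformally invariant determinant, which vanishes exactly where the coupled Cauchy-Fueter operator has a kernel. Finally, we show that doubly regular functions interact through the six-photon diagram.
\end{abstract}

\section{Introduction}

The simplest Feynman loop lives on the unit circle. If $\theta$ is not an integer, then $\frac{d}{dz}$ is invertible on $z^\theta\, \BB C[z,z^{-1}]$, and the kernel of its inverse $G$ is a step function. The traces of the products $Gf_1 \cdots Gf_n$ are therefore convergent iterated integrals. Up to an elementary term, they add up to $\log\det(1-qM)$, where $q=e^{-2\pi i\theta}$ and $M$ is the monodromy of $\frac{d}{dz}-f$. In quaternionic analysis, as developed by Frenkel and Libine \cite{FL1,FL2}, the circle is replaced by $U(2)$, the conformal compactification of the Minkowski space. The derivative is replaced by the Cauchy-Fueter operator $\partial^+$, which is the massless chiral Dirac operator. We show that the one-dimensional picture survives in four dimensions.

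The paper \cite{FL2} is built around the quaternionic chain complex
\begin{equation} \label{complex}
\Sh' \xrightarrow{\ \partial^+\ } {\cal W}' \xrightarrow{\ \M\ } {\cal W}
\xrightarrow{\ \tr \circ \partial^+\ } \Sh .
\end{equation}
Its terms are spaces of scalar and quaternionic Laurent polynomials, its arrows commute with the conformal Lie algebra $\mathfrak{gl}(2,\HC)$, and $\M$ is the Maxwell operator. To a potential $F \in {\cal W}'$ Frenkel and Libine attach a function $J(F)$ of two variables. They prove that its limits $\DR^\pm$ on the diagonal equal $\M F$, and they interpret this as the polarization of vacuum. Their $n$-multiplications come from the same limits of the convolutions $J(F_1) \ast \dots \ast J(F_n)$, and there is a parallel scalar theory. They make two conjectures (Subsection 7.5 of \cite{FL2}). The first is that the $n$-multiplications form a weak cyclic $A_\infty$-algebra, which would be the quaternionic replacement for the ring of holomorphic functions. The second is that they are variants of the $n$-photon diagrams of conformal QED, that is, of closed loops with external photon lines.

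Each conjecture meets an immediate difficulty. The usual diagrams with few vertices diverge, and their renormalization breaks the conformal symmetry and, for a chiral field, the gauge symmetry. An $A_\infty$-algebra, for its part, normally comes with a grading and a differential, and the space of potentials has neither.

We deal with the first difficulty by letting $\partial^+$ act on Laurent polynomials multiplied by $N(Z)^\theta$, where $N(Z)=\det Z$. This amounts to a background potential proportional to $N(Z)^{-1}Z$, the element that plays the role of the unit in \cite{FL2}. For $\theta \notin \BB Z$ the operator $\partial^+$ then has a two-sided inverse $G$, so no choice of propagator is left. We prove that the kernel of $GF_1G \cdots F_nG$ extends holomorphically across the diagonal from each of the two timelike regions, and that the same holds with arbitrary differential operators at the vertices (Theorem \ref{finite-thm}). Hence the $n$-photon diagrams
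\begin{equation} \label{photon}
\Gamma^\pm_n(F_1,\dots,F_n) = \frac{i}{2\pi^3} \int_{U(2)}
\tr \DR^\pm (GF_1GF_2 \cdots GF_n) \,dV
\end{equation}
exist with nothing subtracted. They are quadratic expressions in the Eisenstein sums $\sum_{k \in \BB Z} (k+\theta)^{-j}$.

For the second difficulty we use the whole complex (\ref{complex}). Put $\kappa=\frac{1-q}{2\pi i}$ and
$$
\nu_n^+(F_1,\dots,F_n) = 24\, \kappa^{n+1} \DR^+(GF_1G \cdots F_nG) \quad \in {\cal W}.
$$
Then $\nu^+_1=\M$, and $\nu^+_n$ is a polynomial in $q$ of degree less than $n$. Together with the pointwise products, these operations make (\ref{complex}) a conformally invariant cyclic $A_\infty$-algebra, with its original arrows as the differential (Theorem \ref{A-thm}). Two values of $q$ are special (Theorems \ref{q=1-thm} and \ref{q=0-thm}):
\begin{align*}
q=1: \quad & \nu_n^+ = 24^{1-n} \DR^+ \bigl( J(F_1) \ast \dots \ast J(F_n) \bigr), \\
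q=0: \quad & \nu^+_1+\nu^+_2+\nu^+_3 \text{ is the Yang-Mills operator, and }
\nu^+_n=0 \text{ for } n \ge 4.
\end{align*}
Thus the quaternionic multiplications are the leading poles of the diagrams (\ref{photon}) at $q=1$, and they lie in one algebraic family with Yang-Mills theory. This gives a precise form and a proof of the second conjecture, in the spinor and the scalar case. It also establishes a graded form of the first conjecture in the spinor case.

Next we leave perturbation theory. For a smooth matrix-valued potential $F$, we prove that the exact Green function of $\partial^+-F$ also has finite limits on the diagonal, provided that no closed light ray is resonant (Theorem \ref{exact-thm}). It follows that
$$
\Det(F) = \exp\Bigl( -\sum_{n \ge 1} \frac1n \Gamma_n^\pm(F,\dots,F) \Bigr)
$$
converges when $\sup\|F\| < \operatorname{dist}(\theta,\BB Z)$ and continues to a holomorphic function whose zeros are the potentials admitting a solution of $\partial^+\phi=F\phi$ (Theorem \ref{det-thm}). This determinant of a single chiral fermion is exactly gauge and conformally invariant. For $|q| \ne 1$ it is defined on unitary potentials of any strength.

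In the recent paper \cite{FL3}, Frenkel and Libine show that no conformally invariant trilinear form couples the regular functions to the doubly regular ones, which are the free photons. They restore the interaction by reducing the symmetry to $Sp(4,\BB R)$. The higher operations give an interaction with the full symmetry: on doubly regular functions the symmetrized diagrams with at most four photons vanish, but the six-photon diagram does not (Theorem \ref{six-thm}).

The scope of these results is as follows. We make no claim about the ungraded relations in the literal form of \cite{FL2}. At $q=1$ our $A_\infty$ relations become linear, so their content lies in the whole family. Our propagator is the Green function of the compact spacetime, which differs from the vacuum Feynman propagator (Remark \ref{Mink-rem}); for this reason the absence of anomalies does not contradict the usual theory. Diagrams with internal photon lines are not treated.

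Several ideas come from elsewhere. The timelike limits $\DR^\pm$ and the case of two photons at $q=1$ are from \cite{FL2}. The summation method is Eisenstein's \cite{W}. The passage from a gauge invariant functional of matrix-valued fields to a cyclic $A_\infty$-algebra is a standard part of the Batalin-Vilkovisky formalism; for Yang-Mills theory see \cite{MS,Z}. It is also well known that the logarithmic divergence of a one-loop determinant is a local conformal action (see, for example, \cite{S}). Floquet operators on compactified Minkowski space were studied microlocally by Guillemin \cite{Gu}. The parity of symbols that we use defines the odd class of Kontsevich and Vishik \cite{KV}, who used it to construct canonical traces and determinants in odd dimensions. Its effect on wave fronts is the mechanism of \cite{Ga}.

The paper is organized as follows. In Section \ref{finite-section} we prove the finiteness of one-loop diagrams and find their dependence on $q$. In Section \ref{A-section} we construct the $A_\infty$-algebra and identify its two special members. In Section \ref{det-section} we construct the determinant. In Section \ref{six-section} we restrict the diagrams to doubly regular functions.

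\section{Green Operators on $U(2)$ and Finiteness of One-Loop Diagrams} \label{finite-section}

\subsection{Notations}

As in \cite{FL2}, $\HC$ is the algebra of complex $2 \times 2$ matrices $Z=(z_{ij})$, $N=N(Z)=\det Z$ and $Z^+=N(Z)Z^{-1}$. The spaces of columns and rows are $\BB S$ and $\BB S'$. With $\partial_{ij}=\partial/\partial z_{ij}$, put
$$
\partial = \begin{pmatrix} \partial_{11} & \partial_{21} \\ \partial_{12} & \partial_{22} \end{pmatrix}, \qquad
\partial^+ = \begin{pmatrix} \partial_{22} & -\partial_{21} \\ -\partial_{12} & \partial_{11} \end{pmatrix}, \qquad
\Delta = \partial\partial^+ = \partial^+\partial = \tfrac14 \square,
$$
and $\M F = 4(\partial F \overleftarrow{\partial} - \Delta F^+)$. Let ${\cal R}=\BB C[z_{11},z_{12},z_{21},z_{22},N^{-1}]$. As vector spaces, $\Sh'=\Zh=\Sh={\cal R}$ and ${\cal W}'={\cal W}=\HC \otimes {\cal R}$.

For $h = \bigl(\begin{smallmatrix} a' & b' \\ c' & d' \end{smallmatrix}\bigr) \in GL(2,\HC)$ with $h^{-1} = \bigl(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\bigr)$, write $\lambda=cZ+d$, $\mu=a'-Zc'$ and $\tilde Z=(aZ+b)\lambda^{-1}$. The Lie algebra $\mathfrak{gl}(2,\HC)$ acts on the four terms of (\ref{complex}) by the differentials of
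\begin{align*}
\rho'(h)f &= f(\tilde Z), &
\rho_2'(h)F &= \frac{\mu F(\tilde Z) \lambda}{N(\lambda)N(\mu)}, \\
\rho_2(h)H &= \frac{\lambda^{-1} H(\tilde Z) \mu^{-1}}{N(\lambda)N(\mu)}, &
\rho(h)g &= \frac{g(\tilde Z)}{N(\lambda)^2N(\mu)^2}.
\end{align*}
On functions $\phi$ and $\phi'$ with values in $\BB S$ and $\BB S'$ we use
$$
\pi_l(h)\phi = \frac{\lambda^{-1}\phi(\tilde Z)}{N(\lambda)}, \qquad
\pi'(h)\phi = \frac{\mu\, \phi(\tilde Z)}{N(\lambda)^2N(\mu)}, \qquad
\pi_r(h)\phi' = \frac{\phi'(\tilde Z)\mu^{-1}}{N(\mu)}.
$$
For $\xi \in \mathfrak{gl}(2,\HC)$ we have the operator identities
\begin{equation} \label{covariance}
\partial^+ \circ \pi_l(\xi) = \pi'(\xi) \circ \partial^+, \qquad
\rho_2'(\xi)F = \pi'(\xi) \circ F - F \circ \pi_l(\xi).
\end{equation}
The first is the conformal covariance of $\partial^+$, and the second is clear from the formulas.

We abbreviate $\oint f = \frac{i}{2\pi^3}\int_{U(2)} f\,dV$. Here $dV$ is the constant holomorphic $4$-form for which $f \mapsto \oint N^{-2}f$ is the Haar integral of mass one. Since $U(2)$ is a real form of $\HC^\times$, the $\partial_{ij}$ act on its smooth functions, and $\oint \partial_{ij}f=0$. The functional $\oint$ is $\rho$-invariant, so $\pi_r$ and $\pi'$ are dual under the pairing $\oint \phi'\phi$.

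Let $\tilde U=\BB R \times SU(2)$ be the universal cover of $U(2)$, with projection $(t,X) \mapsto e^{it}X$. Its deck group is generated by $\zeta=(\pi,-1)$. For $\theta \in \BB C$ put
$$
N^\theta=e^{2i\theta t}, \qquad q=e^{-2\pi i\theta}, \qquad \kappa=\frac{1-q}{2\pi i}.
$$
We denote by $C_q=N^\theta C^\infty(U(2))$ the space of smooth functions on $\tilde U$ with $\phi(\zeta^{-1}Z)=q\,\phi(Z)$. The same symbol is used for vector-valued functions.

By the Peter-Weyl theorem, $C_q$ is the closure of the sum of the spaces
$$
{\cal R}_{u,v} = \BB C\text{-span of } \bigl\{ N(Z)^v\, t^l_{n\,\underline m}(Z) \bigr\},
\qquad u,v \in \theta+\BB Z, \quad u-v=2l+1 \ge 1,
$$
where the $t^l_{n\,\underline m}$ are the matrix coefficients of $SU(2)$, extended as polynomials of degree $2l$. The dimension of ${\cal R}_{u,v}$ is $(u-v)^2$. On this space
\begin{equation} \label{uv}
\deg+1=u+v, \qquad N\Delta=uv
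\end{equation}
(Subsection 3.2 of \cite{FL2}). So symmetric polynomials in $u$ and $v$ act as differential operators, and they are all the bi-invariant ones. If $q \ne 1$, then $\Delta$ and $\partial^+$ are invertible on $C_q$, with inverses
$$
G^0=(uv)^{-1} \circ N \qquad \text{and} \qquad G=\partial \circ G^0.
$$

\subsection{Extendable Operators}

A continuous operator $T$ on $C_q$ has a kernel $T(Z_1,Z_2)$. This is the distribution on $\tilde U \times \tilde U$ for which $T\phi(Z_1)=\oint T(Z_1,\cdot)\,\phi$. The future and past timelike regions are
$$
\Lambda^\pm = \bigl\{ (\exp(iH)Z,Z) \in \tilde U \times \tilde U ;\:
\text{$H$ is Hermitian with eigenvalues in $\pm(0,\pi)$} \bigr\}.
$$
The next definition adapts that of \cite{FL2}.

\begin{df}
An operator $T$ is {\em extendable} if, for each sign and each $m$, its kernel agrees on the part of $\Lambda^\pm$ near the diagonal with a ${\cal C}^m$-function defined on a neighborhood of the diagonal. The restriction of that function to the diagonal is denoted by $\DR^\pm T$. It is a smooth function on $U(2)$, and we put
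$$
\TR^\pm T = \oint \tr \DR^\pm T.
$$
\end{df}

For operators with smooth kernel, $\TR^\pm$ is the ordinary trace.

\begin{lem} \label{rules-lem}
Let $T$ be extendable, $F$ a matrix-valued function and $P$ a matrix differential operator on $U(2)$. Then $P$, $PT$ and $TP$ are extendable, $\DR^\pm P=0$, and
$$
\DR^\pm(FT)=F \DR^\pm T, \qquad \DR^\pm(TF)=(\DR^\pm T)F,
$$
$$
\DR^\pm[\partial_{ij},T]=\partial_{ij}\DR^\pm T, \qquad \TR^\pm(PT)=\TR^\pm(TP).
$$
\end{lem}

\begin{proof}
The kernel of $P$ vanishes off the diagonal of $U(2)$. The kernels of $PT$ and $TP$ are obtained by applying $P$ in $Z_1$ or its transpose in $Z_2$, and the transpose of $\partial_{ij}$ is $-\partial_{ij}$. This gives all statements but the last. It also gives the last one for $P=F$ and $P=\partial_{ij}$, and these generate all differential operators.
\end{proof}

\subsection{Finiteness and Evaluation of One-Loop Diagrams}

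In this subsection $q \ne 1$. Let ${\cal D}$ be the algebra of differential operators whose coefficients are square matrices, of some fixed size, over ${\cal R}$. A {\em chain} is an operator
\begin{equation} \label{chain}
T=P_0\,G^0P_1\,G^0 \cdots G^0P_m, \qquad P_i \in {\cal D},
\end{equation}
and we put $\ord T=\sum_i \ord P_i-2m$. A one-loop diagram with scalar or spinor lines and arbitrary vertices is the trace of a chain. For a non-zero polynomial $p$ with integer roots, let $s_p=p(u)p(v)$. This differential operator is invertible on $C_q$.

\begin{lem} \label{Ore-lem}
Every chain can be written as $T=P \circ s_p^{-1}$, where $P \in {\cal D}$ and $p$ do not depend on $\theta$, and $\ord P \le \ord T+2\deg p$.
\end{lem}

\begin{proof}
Since $s_ps_{p'}=s_{pp'}$, it is enough by induction to treat $T=G^0P_1$. Write $P_1=Q \circ N^{-b}$, where $Q$ has polynomial coefficients. The operation $\ad\Delta$ lowers the degree of the coefficients and raises the order by at most one. Choose $k$ with $(\ad\Delta)^kQ=0$. Then
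$$
Q\Delta^k=\Delta Q', \qquad
Q'=\sum_{j<k}(-1)^j\binom kj \Delta^{k-1-j}(\ad\Delta)^jQ,
$$
and $\ord Q' \le \ord Q+2k-2$. By (\ref{uv}), $N^b\Delta^kN^{k-b}=s_p$ with $p(x)=\prod_{j=1}^k(x-b+j)$. Hence $G^0P_1=Q'\Delta^{-k}N^{-b}=Q'N^{k-b}s_p^{-1}$.
\end{proof}

Let $r$ be a rational function whose poles are integers. The distribution $\sum_{u \in \theta+\BB Z} r(u)e^{iu\alpha}$ is supported in $2\pi\BB Z$ when $r$ is a polynomial. In general it therefore satisfies a homogeneous differential equation with constant coefficients on each of the intervals $\pm(0,2\pi)$, and agrees there with an entire function. Denote its limit as $\alpha \to \pm0$ by $\Sigma^\pm r$. The functional $\Sigma^\pm$ annihilates polynomials and sends $(u-a)^{-j}$, $a \in \BB Z$, to a number $\epsilon_j^\pm$ independent of $a$. Expanding the constant function on $(0,2\pi)$ in the exponentials $e^{iu\alpha}$ and differentiating in $\theta$, we find
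\begin{equation} \label{eps}
\epsilon_1^+=\frac{2\pi i}{1-q}, \qquad \epsilon_1^-=q\,\epsilon_1^+, \qquad
\epsilon_j^\pm=\frac{(2\pi i)^j}{(j-1)!}\Bigl(q\frac{d}{dq}\Bigr)^{j-1}\frac1{1-q}
\quad (j \ge 2).
\end{equation}

Let $\Xi$ be the set of pairs in $\HC^\times \times \HC^\times$ such that $Z_1Z_2^{-1}$ has no negative real eigenvalue. It contains the diagonal and the projections of $\Lambda^\pm$.

\begin{thm} \label{finite-thm}
Let $T$ be a chain.
\begin{enumerate}
\item On $\Lambda^\pm$ the kernel of $T$ agrees with a function holomorphic on $\Xi$. In particular, $T$ is extendable. The entries of $\DR^\pm T$ lie in ${\cal R}$.
\item The ordinary trace of the diagonal block of $T$ corresponding to ${\cal R}_{u,v}$ is a symmetric rational function $R_T(u,v)$, independent of $\theta$, with a denominator of the form $p(u)p(v)$. We have
\begin{equation} \label{Eisenstein}
\TR^\pm T=\tfrac12\, \Sigma^\pm_u\, \Sigma^\pm_v\, R_T(u,v).
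\end{equation}
\item If $\ord T<-4$, then $\DR^+T \to 0$ as $q \to 0$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $T=Ps_p^{-1}$. The operator $s_p^{-1}$ is convolution, with respect to the Haar measure, with the central distribution
$$
\psi=\sum_{u-v \ge 1}\frac{(u-v)\,\chi_{u,v}}{p(u)p(v)}, \qquad
\chi_{u,v}(\exp iH)=\frac{e^{iu\alpha+iv\beta}-e^{iv\alpha+iu\beta}}{e^{i\alpha}-e^{i\beta}},
$$
where $\alpha$, $\beta$ are the eigenvalues of $H$. Put $\eta(\alpha)=\sum_u e^{iu\alpha}/p(u)$. Summing the numerators gives the antisymmetric distribution $-i\eta'(\alpha)\eta(\beta)+i\eta(\alpha)\eta'(\beta)$. On $\pm(0,\pi)$ the distribution $\eta$ equals an entire function $\eta_\pm$. Testing against class functions and using Weyl's integration formula, we get
\begin{equation} \label{psi}
\psi(\exp iH)=\frac{\eta_\pm'(\alpha)\eta_\pm(\beta)-\eta_\pm(\alpha)\eta_\pm'(\beta)}
{i(e^{i\alpha}-e^{i\beta})}, \qquad \alpha,\beta \in \pm(0,\pi).
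\end{equation}
The right hand side is symmetric and holomorphic for $|\operatorname{Re}\alpha|,|\operatorname{Re}\beta|<\pi$. It therefore defines a holomorphic function $\psi_\pm$ on the invertible matrices without negative eigenvalues. On $\Lambda^\pm$ the kernel of $T$ is
$$
P_{Z_1}\psi_\pm(Z_1Z_2^{-1}) \cdot N(Z_2)^{-2}.
$$
Its value on the diagonal is a linear combination of the derivatives of $\psi_\pm$ at $1$ of order at most $\ord P$. The coefficients are matrices over ${\cal R}$ independent of $\theta$. This proves part 1.

For part 2, replace $P$ by its matrix trace and average it over left and right translations. These translations preserve $\Lambda^\pm$, the Haar measure, $s_p$ and each ${\cal R}_{u,v}$, so neither $\TR^\pm T$ nor $R_T$ changes. Now $P$ is a symmetric polynomial in $u,v$. Hence $T$ is multiplication by a symmetric rational function $r(u,v)$, and $R_T=(u-v)^2r$. As above, $T$ is convolution with
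$$
\frac1{e^{i\alpha}-e^{i\beta}}\sum_{u,v \in \theta+\BB Z}(u-v)\,r(u,v)\,e^{iu\alpha+iv\beta},
$$
and the double sum is a finite sum of products of one-variable sums. The limit at $\alpha=\beta=\pm0$ is obtained by applying $\frac1{2i}(\partial_\alpha-\partial_\beta)$ to the double sum. This gives (\ref{Eisenstein}).

For part 3, (\ref{eps}) shows that, as $q \to 0$, the number $\Sigma^+r$ tends to $2\pi i$ times the sum of the residues of $r$. This sum is zero for $r=u^j/p(u)$ with $j \le \deg p-2$. So in the limit the Taylor series of $\eta_+$ starts in degree $\deg p-1$, and by (\ref{psi}) that of $\psi_+$ starts in degree at least $2\deg p-4$. By Lemma \ref{Ore-lem} this exceeds $\ord P$.
\end{proof}

\subsection{Dependence on the Twist}

The normalized propagators
$$
E^0=\kappa\, G^0, \qquad E=\kappa\, G=\partial \circ E^0
$$
are given by a version of Kirchhoff's formula in which $q$ does not appear.

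\begin{lem} \label{Kirchhoff-lem}
Let $S_\tau \subset SU(2)$ be the conjugacy class with eigenvalues $e^{\pm i\tau}$, with its invariant measure $dY$ of mass one. Then
\begin{equation} \label{Kirchhoff}
E^0\phi(t,X)=\frac{2i}{\pi}\int_0^\pi e^{-i\tau}\sin\tau
\int_{S_\tau}(N\phi)(t-\tau,YX)\,dY\,d\tau.
\end{equation}
\end{lem}

\begin{proof}
Let $N\phi \in {\cal R}_{u,v}$. The inner integral multiplies $N\phi$ by $e^{-i\tau(u+v-1)}\frac{\sin(u-v)\tau}{(u-v)\sin\tau}$. So the right hand side multiplies it by
$$
\frac1{\pi(u-v)}\int_0^\pi \bigl(e^{-2iv\tau}-e^{-2iu\tau}\bigr)\,d\tau=\frac{\kappa}{uv}. \qedhere
$$
\end{proof}

We use (\ref{Kirchhoff}) to define $E^0$ and $E$ for $q=1$ as well.

\begin{prop} \label{poly-prop}
Let $T=P_0E^0P_1 \cdots E^0P_m$ with $P_i \in {\cal D}$, and let $q \ne 0$ be arbitrary. The kernel of $T$ equals
$$
\sum_{w=0}^{m-2}q^w\,T^+_w \ \text{ on $\Lambda^+$} \qquad \text{and} \qquad
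\sum_{w=2}^{m}q^w\,T^-_w \ \text{ on $\Lambda^-$}.
$$
The functions $T^\pm_w$ do not depend on $q$, are holomorphic on $\Xi$, and their restrictions to the diagonal have entries in ${\cal R}$.
\end{prop}

\begin{proof}
Let $d$ be the distance on the unit sphere $SU(2)$. Write $(t_2,X_2) \le (t_1,X_1)$ if $d(X_1,X_2) \le t_1-t_2$. This relation is closed, transitive and $\zeta$-invariant. Formula (\ref{Kirchhoff}) defines a properly supported operator on $C^\infty(\tilde U)$ whose kernel is supported where $Z_2 \le Z_1 \le \zeta Z_2$. So $T$ is the restriction of an operator whose kernel $\tilde T$ is independent of $q$ and supported where $Z_2 \le Z_1 \le \zeta^mZ_2$. The kernel of $T$ on $C_q$ is $\sum_{w \in \BB Z}q^w\,\tilde T(Z_1,\zeta^{-w}Z_2)$.

On $\Lambda^+$ we have $d(X_1,X_2)<t_1-t_2<\pi-d(X_1,X_2)$. Hence $\zeta^{-w}Z_2 \le Z_1$ forces $w \ge 0$. Also $Z_1 \le \zeta^{m-w}Z_2$ forces $m-w \ge 2$, because $d(X_1,-X_2)=\pi-d(X_1,X_2)$. Exchanging the two points gives the range $2 \le w \le m$ on $\Lambda^-$. The properties of the coefficients follow from Theorem \ref{finite-thm} by interpolation at values $q \ne 0,1$.
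\end{proof}

Thus a diagram is an integral over closed polygons with lightlike sides, and the power of $q$ counts how many times the polygon winds around $U(2)$.

\begin{rem} \label{Mink-rem}
On a Minkowski chart lifted to $\tilde U$, only $w=0$ and $w=1$ contribute to the kernel of $E$. In terms of the retarded and advanced Green functions, $G=(G_{ret}-q\,G_{adv})/(1-q)$ there. For $q=-1$ this is the principal value propagator. For $q=1$ the kernel of $E$ is proportional to the commutator function $G_{ret}-G_{adv}$. We do not use this below.
\end{rem}

\section{The Quaternionic Chain Complex as a Cyclic $A_\infty$-Algebra} \label{A-section}

\subsection{The $n$-Photon Operations and the Quaternionic Multiplications}

\begin{df} \label{nu-def}
For $n \ge 1$ and $F_1,\dots,F_n \in {\cal W}'$, define elements of ${\cal W}$ by
\begin{align*}
\nu_n^+(F_1,\dots,F_n) &= 24\DR^+(EF_1E \cdots F_nE), \\
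\nu_n^-(F_1,\dots,F_n) &= 24\,q^{-2}\DR^-(EF_1E \cdots F_nE).
\end{align*}
\end{df}

By Proposition \ref{poly-prop}, these are polynomials in $q$ of degree at most $n-1$, so they make sense for all $q \in \BB C$. For $q \ne 0,1$ they are the diagrams (\ref{photon}) with one vertex left open:
\begin{equation} \label{nu-Gamma}
\oint \tr\bigl(\nu_n^+(F_1,\dots,F_n)F_{n+1}\bigr)
=24\,\kappa^{n+1}\,\Gamma^+_{n+1}(F_1,\dots,F_{n+1}).
\end{equation}
The same holds for the other sign, with an extra factor $q^{-2}$ on the right.

Recall the following constructions from Section 7 of \cite{FL2}. Let ${\cal V}$ and ${\cal V}'$ be the spaces of left and right regular Laurent polynomials, with their dual bases $v_i$ and $v_i'$. The function $N(Z_1-Z_2)^{-1}$ has two matrix coefficient expansions, one for small and one for large $Z_1Z_2^{-1}$. Their difference is
\begin{multline} \label{unit}
\sum_{l,m,n} \Bigl( N(Z_2)^{-1}\,t^l_{n\,\underline m}(Z_1)\,t^l_{m\,\underline n}(Z_2^{-1})
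- N(Z_1)^{-1}\,t^l_{m\,\underline n}(Z_1^{-1})\,t^l_{n\,\underline m}(Z_2) \Bigr) \\
= -\sum_i h_i(Z_1)h_i'(Z_2),
\end{multline}
where $h_i$ and $h_i'$ are dual bases of the harmonic Laurent polynomials. Applying $\partial$ in $Z_1$ turns (\ref{unit}) into $\sum_i v_i(Z_1)v_i'(Z_2)$. In these bases the maps of \cite{FL2} are
\begin{align*}
J(F) &= 24\sum_{i,j}\Bigl(\oint v_i'Fv_j\Bigr)\,v_i(Z_1)v_j'(Z_2), & F &\in {\cal W}', \\
I(f) &= -\sum_{i,j}\Bigl(\oint h_i'fh_j\Bigr)\,h_i(Z_1)h_j'(Z_2), & f &\in \Zh,
\end{align*}
and the convolution $\ast$ is the product of the coefficient matrices.

A convolution of such elements consists of a finite sum and two series. One series converges when $\|Z_1Z_2^{-1}\|<1$ and the other when $\|Z_2Z_1^{-1}\|<1$. Both continue analytically to the pairs for which $Z_1Z_2^{-1}$ has no positive eigenvalue, and the convolution is regarded as a function on that set. Its limit on the diagonal, taken with both eigenvalues in the upper or both in the lower half plane, is denoted by $\DR^\pm$. This limit is the $n$-multiplication. (In the spinor case \cite{FL2} then applies $\M^{-1}$; we omit this step and keep the values in ${\cal W}$.) The theorem on the polarization of vacuum, in the form given in Subsection 7.4 of \cite{FL2}, states that
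\begin{equation} \label{VP}
\DR^\pm J(F)=\M F, \qquad F \in {\cal W}'.
\end{equation}

\begin{thm} \label{q=1-thm}
For $q=1$ we have
\begin{align*}
\nu_n^\pm(F_1,\dots,F_n) &= 24^{1-n}\DR^\pm\bigl(J(F_1) \ast \dots \ast J(F_n)\bigr), \\
\DR^\pm(E^0f_1E^0 \cdots f_nE^0) &= -\DR^\pm\bigl(I(f_1) \ast \dots \ast I(f_n)\bigr).
\end{align*}
For every $q$ we have $\nu_1^\pm=\M$.
\end{thm}

\begin{proof}
As $\theta \to 0$, $\kappa/\theta \to 1$. So the multiplier $\kappa/(uv)$ tends to $(2l+1)^{-1}$ where $v=0$, to $-(2l+1)^{-1}$ where $u=0$, and to zero elsewhere. By Schur orthogonality, the kernel of $E^0$ at $q=1$ is the series (\ref{unit}), and the kernel of $E$ is $\sum_i v_i(Z_1)v_i'(Z_2)$. Hence the kernels of $EF_1E \cdots F_nE$ and $E^0f_1E^0 \cdots f_nE^0$ are the sums, as distributions, of the series
$$
24^{-n}J(F_1) \ast \dots \ast J(F_n) \qquad \text{and} \qquad -I(f_1) \ast \dots \ast I(f_n).
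$$

To sum either of the two infinite parts as a distribution, we may replace $Z_1$ by $sZ_1$ and let the real number $s$ tend to $1$ from the appropriate side. If $(Z_1,Z_2) \in \Lambda^\pm$, the eigenvalues of $sZ_1Z_2^{-1}$ stay in one half plane. So on $\Lambda^\pm$ the distribution equals the analytic continuation used in \cite{FL2}. By Proposition \ref{poly-prop} it also equals a function holomorphic on $\Xi$. Since $U(2)$ is a real form of $\HC^\times$, the two holomorphic functions agree on the connected set of complex pairs with both eigenvalues in that half plane. Therefore the limits on the diagonal exist and agree.

Finally, $\nu_1^\pm$ does not depend on $q$, and at $q=1$ it equals $\M$ by (\ref{VP}).
\end{proof}

\subsection{The $A_\infty$ Relations}

We fix a sign and drop it from the notation.

\begin{lem} \label{Ward-lem}
For every $q \in \BB C$, the maps $\nu_n: ({\cal W}')^{\otimes n} \to {\cal W}$ are $\mathfrak{gl}(2,\HC)$-equivariant. For $f \in \Sh'$, $n \ge 1$ and $0 \le k \le n$,
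\begin{multline} \label{Ward1}
\nu_{n+1}(F_1,\dots,F_k,\partial^+f,F_{k+1},\dots,F_n) \\
=\kappa\,\nu_n(F_1,\dots,fF_k,\dots,F_n)-\kappa\,\nu_n(F_1,\dots,fF_{k+1},\dots,F_n),
\end{multline}
where a term with $fF_0$ or $fF_{n+1}$ means $f\,\nu_n(F_1,\dots,F_n)$. For $n \ge 2$,
\begin{multline} \label{Ward2}
\tr\partial^+\nu_n(F_1,\dots,F_n) \\
=\kappa\tr\bigl(F_1\,\nu_{n-1}(F_2,\dots,F_n)\bigr)-\kappa\tr\bigl(\nu_{n-1}(F_1,\dots,F_{n-1})\,F_n\bigr).
\end{multline}
\end{lem}

\begin{proof}
All statements are polynomial in $q$, so we may assume $q \ne 0,1$. Put $T=EF_1E \cdots F_nE$. By (\ref{covariance}), $\pi_l(\xi)E=E\pi'(\xi)$, and
$$
\sum_i EF_1 \cdots E\,\bigl(\rho_2'(\xi)F_i\bigr)\,E \cdots F_nE=\pi_l(\xi)T-T\pi'(\xi).
$$
The kernel of the right hand side is $(\pi_l \otimes \pi_r)(\xi)$ applied to the kernel of $T$. Restriction to the diagonal turns $\pi_l \otimes \pi_r$ into $\rho_2$. This proves equivariance.

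Multiplication by $\partial^+f$ is the operator $[\partial^+,f]$, and $\partial^+E=E\partial^+=\kappa$. Hence $E(\partial^+f)E=\kappa(fE-Ef)$, and (\ref{Ward1}) follows from Lemma \ref{rules-lem}. By the same lemma, $\tr\partial^+\DR T=\tr\DR(\partial^+T-T\partial^+)$, which is (\ref{Ward2}).
\end{proof}

Let ${\cal C}=\Sh' \oplus {\cal W}' \oplus {\cal W} \oplus \Sh$. We use the shifted grading, in which the four summands have degrees $|x|=-1,0,1,2$ and all operations have degree one. Let $x \cdot y$ be the pointwise product if one of the factors lies in $\Sh'$. For $F \in {\cal W}'$ and $H \in {\cal W}$ let $F \cdot H=H \cdot F=\tr(FH) \in \Sh$, and let all other products be zero. This product is associative and equivariant.

We extend the operations $\nu_n$ to ${\cal C}$. If all arguments lie in ${\cal W}'$, we use Definition \ref{nu-def}. Otherwise $\nu_1$ is the differential of (\ref{complex}),
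$$
\nu_2(x,y)=(-1)^{|x|+1}\kappa\; x \cdot y, \qquad \text{and} \qquad \nu_n=0 \ \text{ for } n \ge 3.
$$
We also put $\langle x,y \rangle=(-1)^{|x|+1}\oint x \cdot y$ if $|x|+|y|=1$, and $\langle x,y \rangle=0$ otherwise. This form is non-degenerate, antisymmetric and invariant.

\begin{thm} \label{A-thm}
For every $q \in \BB C$ and each sign, the operations $\nu_n$ make ${\cal C}$ a cyclic $A_\infty$-algebra. That is, for homogeneous $x_i \in {\cal C}$,
\begin{equation} \label{A-rel}
\sum_{\substack{a+b+c=n \\ b \ge 1}}(-1)^{|x_1|+\dots+|x_a|}\,
\nu_{a+1+c}\bigl(x_1,\dots,x_a,\nu_b(x_{a+1},\dots,x_{a+b}),\dots,x_n\bigr)=0,
\end{equation}
\begin{equation} \label{cyclic}
\bigl\langle \nu_n(x_1,\dots,x_n),x_{n+1} \bigr\rangle
+(-1)^{|x_1|}\bigl\langle x_1,\nu_n(x_2,\dots,x_{n+1}) \bigr\rangle=0.
\end{equation}
The underlying complex is (\ref{complex}). All operations are $\mathfrak{gl}(2,\HC)$-equivariant and polynomial in $q$. For $q \ne 1$ the constant $\kappa^{-1} \in \Sh'$ is a strict unit.
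\end{thm}

\begin{proof}
In view of Theorem \ref{q=1-thm} and Lemma \ref{Ward-lem}, only the two identities need proof. For $n=1$, (\ref{A-rel}) says that (\ref{complex}) is a complex. For $n \ge 2$ there are three cases.

Suppose that all $x_i=F_i$ lie in ${\cal W}'$. The inner operation has values in ${\cal W}$, so the outer one must be $\nu_1$ or $\nu_2$. Since $\nu_2(F,H)=-\kappa\tr(FH)$ and $\nu_2(H,F)=\kappa\tr(HF)$, the relation is (\ref{Ward2}).

Suppose that one argument is $f \in \Sh'$ and the others lie in ${\cal W}'$. An inner operation involving $f$ is one of
$$
\nu_1(f)=\partial^+f, \qquad \nu_2(F_k,f)=-\kappa fF_k, \qquad \nu_2(f,F_{k+1})=\kappa fF_{k+1},
$$
and these enter (\ref{A-rel}) with the sign $+$. An inner operation not involving $f$ contributes only if it takes all the $F_i$, so that $f$ is first or last. If its value is $H$, the contribution is $-\kappa fH$ or $\kappa fH$ respectively. So the relation is (\ref{Ward1}).

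For all other arguments, no non-zero term contains an operation from Definition \ref{nu-def}, and only $n=2,3$ remain. For $n=2$ the non-trivial relations are the Leibniz rules
$$
\partial^+(ff')=(\partial^+f)f'+f\,\partial^+f', \qquad
\tr\partial^+(fH)=\tr\bigl((\partial^+f)H\bigr)+f\tr\partial^+H.
$$
For $n=3$ the left hand side of (\ref{A-rel}) is $(-1)^{|x_2|}\kappa^2\bigl(x_1 \cdot (x_2 \cdot x_3)-(x_1 \cdot x_2) \cdot x_3\bigr)=0$.

To prove (\ref{cyclic}), take (\ref{A-rel}) with $n+1$ arguments of total degree zero. It has values in $\Sh$, so the outer operation is $\nu_1$ or $\nu_2$. Apply $\oint$. The term with the outer operation $\nu_1$ disappears, and what is left is $\kappa$ times (\ref{cyclic}). This proves (\ref{cyclic}) for $q \ne 1$, hence for all $q$.
\end{proof}

\subsection{The Yang-Mills Operator}

Let $e_0,\dots,e_3$ be the quaternion units and write $Z=\sum_j z^je_j$, so that $\partial^+=\frac12\sum_j e_j\,\partial/\partial z^j$. For a matrix-valued potential $F=\frac12\sum_j e_j \otimes A_j \in {\cal W}' \otimes \Mat_r$, put $D_j=\partial/\partial z^j-\kappa A_j$ with $\kappa=\frac1{2\pi i}$. The Yang-Mills operator is
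$$
Y(F)=\kappa^{-1}\sum_{j,k}e_k^+ \otimes \bigl[D_j,[D_j,D_k]\bigr].
$$
Its multilinear components $Y_n: ({\cal W}')^{\otimes n} \to {\cal W}$ are defined by requiring, for all $r$ and all $a_i \in \Mat_r$, that
$$
Y\Bigl(\sum_i F_i \otimes a_i\Bigr)=\sum_{n \ge 1}\ \sum_{i_1,\dots,i_n}
Y_n(F_{i_1},\dots,F_{i_n}) \otimes a_{i_1} \cdots a_{i_n}.
$$
Clearly $Y_n=0$ for $n \ge 4$. The identity $X^+FX^+=\tr(X^+F)X^+-N(X)F^+$ in $\HC$ shows that $Y_1=\M$.

\begin{thm} \label{q=0-thm}
For $q=0$ we have $\nu_n^+=Y_n$ on $({\cal W}')^{\otimes n}$, for all $n$.
\end{thm}

\begin{proof}
Under the infinitesimal gauge transformation $\delta F=\partial^+f-\kappa[F,f]$ we have $\delta Y=\kappa[f,Y]$. In components this says that the $Y_n$ satisfy (\ref{Ward1}). So the differences $\delta_n=\nu_n^+-Y_n$ satisfy (\ref{Ward1}), with $\kappa \ne 0$. We know that $\delta_1=0$. The chain $GF_1G \cdots F_nG$ has order $-n-1$, so $\delta_n=0$ for $n \ge 4$ by part 3 of Theorem \ref{finite-thm}.

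Call the elements $\partial^+f$ exact. The constant matrices are exact, and they generate ${\cal W}'$ over ${\cal R}$. Since $\delta_1=0$, equation (\ref{Ward1}) with $n=1$ shows that $\delta_2$ vanishes when either argument is exact. With $n=2$ and $k=1$, it then shows that $\delta_3$ vanishes when all three arguments are exact. With $n=3$ it shows that $\delta_3$ is ${\cal R}$-linear in each argument, because $\delta_4=0$. Hence $\delta_3=0$. Now (\ref{Ward1}) with $n=2$ shows that $\delta_2$ is ${\cal R}$-bilinear, and so $\delta_2=0$.
\end{proof}

In particular, the binary operation interpolates linearly between the Yang-Mills product and the quaternionic one:
$$
\nu_2^+(F_1,F_2)=(1-q)\,Y_2(F_1,F_2)+\frac q{24}\DR^+\bigl(J(F_1) \ast J(F_2)\bigr).
$$

\section{The Sum of the $n$-Photon Diagrams} \label{det-section}

\subsection{Monodromy of the Cauchy-Fueter Operator}

Fix $q \ne 0,1$ and $r \ge 1$. In this section a {\em potential} is any smooth function $F: U(2) \to \HC \otimes \Mat_r$, and
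$$
D_F=\partial^+-F
$$
acts on the functions in $C_q$ with values in $\BB S \otimes \BB C^r$. We give the space of potentials the norm $\sup\|F\|$, where $\|\cdot\|$ is the operator norm. A function of $F$ is called holomorphic if it is holomorphic on each finite-dimensional affine subspace.

Put $L_{ij}=\sum_k z_{ki}\partial_{kj}$. A direct computation gives
\begin{equation} \label{B}
2Z^+\partial^+=-i\partial_t+1-B, \qquad
B=1+\begin{pmatrix} L_{11}-L_{22} & 2L_{21} \\ 2L_{12} & L_{22}-L_{11} \end{pmatrix}.
\end{equation}
Here $B$ is a self-adjoint elliptic operator on $SU(2)$. It preserves each $\BB S \otimes {\cal R}_{u,v}$, which is a sum of $2l+1$ copies of the tensor product of the representations of spin $\frac12$ and spin $l$. It equals $\pm(2l+1)$ on the components of spin $l \pm \frac12$. Hence $B^2$ is the scalar operator $1+(\text{positive Laplacian})$, and
$$
e^{i\pi(B-1)}=\iota, \qquad \text{where } \iota\phi(X)=\phi(-X).
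$$

Let $a(t)$ be multiplication by $2Z^+F$ at time $t$. Then $a(t+\pi)=\iota\,a(t)\,\iota$ and
$$
2Z^+D_F=-i\partial_t+1-B-a(t).
$$
This is a symmetric hyperbolic system. Let $U(t,s)$ be its evolution operator, and define the {\em monodromy} by
$$
M_s=\iota\,U(s+\pi,s)=U(s,0)\,M_0\,U(0,s).
$$
A function in $C_q$ satisfies $\phi(s)=q\,\iota\phi(s+\pi)$. By Duhamel's formula, $D_F$ therefore has the same kernel and cokernel as $1-qM_0$ on smooth functions. If these vanish, the kernel of $(2Z^+D_F)^{-1}$ in the time variables is
\begin{equation} \label{Green}
i\,U(t,s)(1-qM_s)^{-1} \quad \text{for $0<t-s<\pi$},
\end{equation}
and it is the same expression minus $i\,U(t,s)$ for $-\pi<t-s<0$.

A {\em light ray} is a curve $(t,X(t))$, where $X(t)$ is a unit speed geodesic of $SU(2)$. Its projection to $U(2)$ closes after time $\pi$. We identify potentials with matrix-valued $1$-forms, so that $\partial^+f$ corresponds to $df$. Then $d-F$ is a connection, and it has a holonomy along each closed light ray.

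\begin{df}
A potential is {\em non-resonant} if $q^{-1}$ is not an eigenvalue of its holonomy along any closed light ray.
\end{df}

This is an open condition, and it holds for $F=0$.

Recall from \cite{KV} that a classical pseudodifferential operator of integer order is of {\em odd class} if the homogeneous components of its symbol satisfy $c_j(x,-\xi)=(-1)^jc_j(x,\xi)$. These operators are the fixed points of the automorphism $c \mapsto c^\vee$ of the algebra of complete symbols given by $c_j^\vee(x,\xi)=(-1)^jc_j(x,-\xi)$. So they form an algebra that contains the differential operators and the inverses of its invertible elliptic elements. Let $\Psi^m$ denote the odd class operators of order at most $m$ on $SU(2)$.

\begin{prop} \label{monodromy-prop}
The monodromy $M_s$ lies in $\Psi^0$, and it depends smoothly on $s$ and holomorphically on $F$. The operator $1-qM_s$ is elliptic if and only if $F$ is non-resonant.
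\end{prop}

\begin{proof}
Put $\sigma=B|B|^{-1}$. Since $|B|^\vee$ is the square root of $B^2$ with principal symbol $-|\xi|$, we have $|B|^\vee=-|B|$ and $\sigma^\vee=-\sigma$. So every $c \in \Psi^m$ is the sum of its {\em diagonal} and {\em off-diagonal} parts $\frac12(c \pm \sigma c\sigma)$, both in $\Psi^m$.

First we remove the off-diagonal part of $a$, as in Chapter IX of \cite{T}. Suppose that this part $b$ lies in $\Psi^{-m}$, $m \ge 0$, and put $w=-\frac12B^{-1}b \in \Psi^{-m-1}$. The operator $Bw+wB=\sigma[\,|B|,w]$ has order $-m-1$, so $[B,w]=-b$ modulo $\Psi^{-m-1}$. Conjugating the system by $1+w$ thus replaces $a$ by $a-b$ modulo $\Psi^{-m-1}$. We iterate this step and sum asymptotically, using spectral cutoffs of $|B|$. We obtain $W(t) \in 1+\Psi^{-1}$ with $\|W(t)-1\|<\frac12$ and $W(t+\pi)=\iota W(t)\iota$, such that
$$
W^{-1}(-i\partial_t+1-B-a)W=-i\partial_t+1-B-\tilde a.
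$$
Here $\tilde a(t) \in \Psi^0$ is diagonal up to a smoothing operator, and its principal symbol is that of the diagonal part of $a(t)$.

Next, let $c \in \Psi^0$ be diagonal and put $c(\tau)=e^{-i\tau B}ce^{i\tau B}$. On the two eigenspaces of $\sigma$ we have $B=\pm|B|$. So by Egorov's theorem (Chapter VIII of \cite{T}), $c(\tau)$ is a smooth family of classical operators of order zero, and its principal symbol is transported by the geodesic flow. The complete symbols $c(\tau)$ and $c(\tau)^\vee$ are both diagonal, both solve $\dot c=-i[B,c]$, and they agree at $\tau=0$. The leading term of their difference solves a homogeneous transport equation with zero initial value, so it vanishes. Hence $c(\tau) \in \Psi^0$.

It follows that $b_s(t)=e^{-i(t-s)B}\,\tilde a(t)\,e^{i(t-s)B}$ lies in $\Psi^0$. The solution of
$$
\partial_tV_s(t)=i\,b_s(t)V_s(t), \qquad V_s(s)=1,
$$
also lies in $\Psi^0$. Indeed, the components of its symbol are found successively from linear ordinary differential equations that preserve the parity, and the smoothing error is removed by Duhamel's formula. Now
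$$
U(t,s)=W(t)\,e^{i(t-s)(B-1)}\,V_s(t)\,W(s)^{-1},
$$
and therefore $M_s=W(s)V_s(s+\pi)W(s)^{-1} \in \Psi^0$.

The cutoffs above can be chosen uniformly for $F$ in a bounded subset of a finite-dimensional affine space. Every step is then holomorphic in $F$ and smooth in $s$.

It remains to find the principal symbol. If $F=\partial^+f$, then $a=[-i\partial_t-B,f]$. The compression of $ia$ to the eigenspace on which the symbol of $\sigma$ at $\xi$ equals $\pm1$ is $\partial_tf \mp \langle \xi,d_Xf \rangle/|\xi|$. So, for any $F$, this compression is the value of the $1$-form $F$ on the lightlike vector $(1,\mp\xi/|\xi|)$. The principal symbol of $V_s(s+\pi)$ is thus the direct sum of the holonomies along the two light rays with these initial velocities. Every closed light ray arises in this way.
\end{proof}

\subsection{The Exact Propagator}

The parity of the symbol is what makes the limits on the diagonal finite.

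\begin{lem} \label{lacuna-lem}
Let $C_s \in \Psi^0$ be a smooth family. For each $m$, the kernel of $U(t,s)C_s$, as a distribution in all eight variables, agrees on $\Lambda^\pm$ near the diagonal with a ${\cal C}^m$-function defined near the diagonal. If $C_s$ is holomorphic in $F$, this function can locally be chosen holomorphic in $F$.
\end{lem}

\begin{proof}
Since $C_s$ has a smooth kernel off the diagonal and the speed of propagation is finite, we may work in local coordinates $x,y \in \BB R^3$. For $j \in \BB Z$ put
$$
g_j(\tau)=\int_{|\varrho| \ge 1}e^{i\varrho\tau}\varrho^j\,d\varrho.
$$
Then $g_j'=ig_{j+1}$ and $g_0=2\pi\delta-2\tau^{-1}\sin\tau$. So each $g_j$ agrees with an entire function on each of the half lines $\pm\tau>0$.

Let $c_j$ be the components of the symbol of $C_s$. By parity, $c_j(x,\varrho\omega)=\varrho^jc_j(x,\omega)$ for {\em both} signs of $\varrho$. In three dimensions the Jacobian $\varrho^2$ is a polynomial as well. Hence, up to a function as smooth as we wish, the kernel of $C_s$ is a finite sum of terms
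$$
\frac1{2(2\pi)^3}\int_{S^2}c_j(x,\omega)\,g_{j+2}\bigl((x-y) \cdot \omega\bigr)\,d\omega.
$$

Our system has two characteristics of constant multiplicity, so the progressing wave expansion \cite{La,Lu} applies. It says that, for small $|t-s|$, the solution with initial value $c(x)\,g_j((x-y) \cdot \omega)$ is a finite sum of terms $c_k^\pm\,g_k(\Phi_\pm)$ plus a remainder as smooth as we wish. The amplitudes $c_k^\pm$ are smooth, and the phases solve
$$
\partial_t\Phi_\pm=\pm|d_x\Phi_\pm|, \qquad \Phi_\pm|_{t=s}=(x-y) \cdot \omega.
$$
The amplitudes come from transport equations and the remainder from the energy estimate. So this regularity is joint in all variables and parameters, and the dependence on $F$ is holomorphic.

Each phase vanishes at $(t,x)=(s,y)$, and its differential is a non-zero lightlike covector. It is therefore strictly monotone along timelike curves. So $\pm\Phi_\pm>0$ on $\Lambda^+$ and $\pm\Phi_\pm<0$ on $\Lambda^-$ near the diagonal, for all $\omega$. On either region we may replace each $g_k$ by the corresponding entire function. Integration over $S^2$ then gives the required extension.
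\end{proof}

\begin{thm} \label{exact-thm}
Let $F$ be a non-resonant potential such that $D_F$ is invertible, and put $G_F=D_F^{-1}$. Then $G_F$ is extendable, and so is $G_FF_1G_F \cdots F_nG_F$ for any potentials $F_1,\dots,F_n$. The function $\DR^\pm G_F$ is holomorphic in $F$, and its derivative in the direction $F_1$ is $\DR^\pm(G_FF_1G_F)$.
\end{thm}

\begin{proof}
By Proposition \ref{monodromy-prop}, $(1-qM_s)^{-1}$ is a family in $\Psi^0$, smooth in $s$ and holomorphic in $F$. The statements on $G_F$ follow from (\ref{Green}) and Lemma \ref{lacuna-lem}, since the derivative of $G_F$ is $G_FF_1G_F$.

For the products, consider the block potential of rank $(n+1)r$ with $F$ on the diagonal and $F_1,\dots,F_n$ just above it. Its holonomies are block triangular, so it is non-resonant. Its Green operator exists, and $G_FF_1G_F \cdots F_nG_F$ is the upper right block.
\end{proof}

In particular, taking $F=0$, the diagrams (\ref{photon}) are defined for all smooth matrix-valued potentials.

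\subsection{The Determinant}

Let ${\cal N}$ be the connected component of $0$ in the set of non-resonant potentials. A potential is {\em unitary} if $Z^+F$ is Hermitian.

\begin{thm} \label{det-thm}
For each sign there is a unique holomorphic function $\Det^\pm$ on the universal cover of ${\cal N}$ such that $\Det^\pm(0)=1$ and
\begin{equation} \label{dlog}
d\log\Det^\pm=-\TR^\pm(G_F\,dF)
\end{equation}
wherever $D_F$ is invertible. It has the following properties.
\begin{enumerate}
\item It vanishes exactly at those $F$ for which $D_F\phi=0$ has a non-zero solution in $C_q$.
\item It is gauge and conformally invariant. That is, its derivative vanishes in the directions $\partial^+f-[F,f]$ and $\rho_2'(\xi)F$, for all smooth $f: U(2) \to \Mat_r$ and all $\xi \in \mathfrak{gl}(2,\HC)$.
\item The ball $\sup\|F\|<\operatorname{dist}(\theta,\BB Z)$ lies in ${\cal N}$. On it the series
$$
\log\Det^\pm(F)=-\sum_{n=1}^\infty\frac1n\,\Gamma_n^\pm(F,\dots,F)
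$$
converges absolutely.
\item If $|q| \ne 1$, the real vector space of all unitary potentials lies in ${\cal N}$, and $\Det^\pm$ has no zeros on it.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\varpi$ be the $1$-form on the right hand side of (\ref{dlog}). By Theorem \ref{exact-thm} and Lemma \ref{rules-lem},
$$
0=\TR^\pm[D_F,\,G_FF_1G_FF_2G_F]=\TR^\pm(G_FF_2G_FF_1)-\TR^\pm(G_FF_1G_FF_2).
$$
This says that $\varpi$ is closed.

Next we find its singularities. The operator $A=1-qM_0$ is Fredholm on $L^2$ for $F \in {\cal N}$, and it is norm continuous in $F$. It equals $1-q$ at $F=0$, so its index is zero. Given a point of ${\cal N}$, choose an operator $\Pi$ of finite rank with smooth kernel such that $A+\Pi$ is invertible on a ball around this point. On that ball put
$$
\delta=\det\bigl(1-(A+\Pi)^{-1}\Pi\bigr).
$$
This holomorphic function vanishes exactly where $D_F$ has a kernel. It is not identically zero, by the identity theorem, since ${\cal N}$ is connected and $D_0$ is invertible.

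Where $\delta \ne 0$, write $A^{-1}=(A+\Pi)^{-1}+K$. Then $K$ has finite rank and a smooth kernel, and $d\log\delta=\tr(K\,dA)$. Substitute this decomposition into (\ref{Green}), using $(1-qM_s)^{-1}=U(s,0)A^{-1}U(0,s)$. The first summand gives the inverse of $1-qM_s+U(s,0)\Pi U(0,s)$, which lies in $\Psi^0$. By Lemma \ref{lacuna-lem}, it contributes to $\varpi$ a form holomorphic on the whole ball, as does the extra term $-iU(t,s)$ for $t<s$. The second summand contributes
$$
-i\int_0^\pi\tr\bigl(K\,U(0,s)\,da(s)\,U(s,0)\bigr)\,ds=-\tr(KM_0^{-1}dM_0).
$$
Now $M_0^{-1}=q+AM_0^{-1}$, and $KA=(A+\Pi)^{-1}\Pi$ is holomorphic and of finite rank. So this contribution equals $\tr(K\,dA)$ plus a holomorphic form.

We conclude that $\varpi=d\log\delta+\varpi'$, where $\varpi'$ is holomorphic on the ball and hence closed on it. The function $\delta\exp\int\varpi'$ solves (\ref{dlog}) on the ball, and the solution is unique up to a constant factor. Continuation along polygonal paths defines $\Det^\pm$ and proves part 1.

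In both directions of part 2, the variation of $D_F$ has the form $P'D_F-D_FP$ with differential operators $P$ and $P'$. For a gauge transformation $P=P'=f$, and for $\xi$ we use (\ref{covariance}). By Lemma \ref{rules-lem},
$$
\TR^\pm\bigl(G_F(P'D_F-D_FP)\bigr)=\TR^\pm P'-\TR^\pm P=0.
$$
This proves part 2 where $\delta \ne 0$, and by continuity everywhere.

For part 3, give $C_q$ the norm $\|N^{-\theta}\phi\|_{L^2}$. By (\ref{B}), $Z^+\partial^+$ has an orthogonal basis of eigenvectors with eigenvalues in $\theta+\BB Z$. Since $Z^+$ is unitary, $D_F$ is injective on the stated ball. Along a light ray the transport operator is $-\frac i2\partial_t$, which has the same eigenvalues, minus a compression of $Z^+F$. So it is injective too, which means that $F$ is non-resonant. Therefore $z \mapsto \log\Det^\pm(zF)$ is holomorphic on a disk of radius greater than one. By (\ref{dlog}) and Theorem \ref{exact-thm}, its derivative has the Taylor series $-\sum_{n \ge 1}z^{n-1}\TR^\pm\bigl((GF)^n\bigr)$.

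Finally, if $F$ is unitary, then $M_0$ and all holonomies are unitary. This gives part 4.
\end{proof}

\section{Interaction of Doubly Regular Functions} \label{six-section}

We return to Laurent polynomials and to $r=1$. By Sections 5--7 of \cite{FL2},
$$
\partial^+(\Sh') \subset \ker J \subset \ker\M,
$$
and the irreducible components of $\ker J/\partial^+(\Sh')$ are the four spaces ${\cal F}^\pm$, ${\cal G}^\pm$ of doubly regular functions. Write $\Gamma_n(F)=\Gamma_n^+(F,\dots,F)$, and put
$$
{\bf e}=\bigl(\begin{smallmatrix} 0 & 1 \\ 0 & 0 \end{smallmatrix}\bigr), \qquad
{\bf f}=\bigl(\begin{smallmatrix} 0 & 0 \\ 1 & 0 \end{smallmatrix}\bigr), \qquad
F_0(Z)=Z\,{\bf f}+N(Z)^{-2}\,Z\,{\bf e}.
$$

\begin{thm} \label{six-thm}
Let $q \ne 0,1$. The polynomials $\Gamma_n$ descend to $\mathfrak{gl}(2,\HC)$-invariant polynomials on $\ker J/\partial^+(\Sh')$. On this space $\Gamma_n=0$ for $n \le 4$, and
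$$
\Gamma_6(F)=\frac q{(1-q)^3}\,\gamma(F),
$$
where $\gamma$ is independent of $q$ and non-zero. More precisely, $F_0 \in \ker J$ and $\operatorname{Re}\gamma(F_0)=128\pi^4/7$.
\end{thm}

\begin{proof}
By Proposition \ref{poly-prop}, $\Gamma_1=0$. For $n \ge 2$, invariance follows from (\ref{nu-Gamma}) and Lemma \ref{Ward-lem}. By (\ref{cyclic}), the derivative of $\Gamma_n$ in the direction $\partial^+f$ is a multiple of $\oint f\tr\partial^+\nu^+_{n-1}(F,\dots,F)$. This vanishes by (\ref{Ward2}), or by (\ref{complex}) if $n=2$. So $\Gamma_n$ descends to the quotient.

Let $F \in \ker J$. Then $\Gamma_2(F)=0$, since $\M F=0$. By (\ref{Kirchhoff}), $E_\theta=N^{-\theta}EN^\theta$ is an entire family of operators on $C^\infty(U(2))$. We saw in the proof of Theorem \ref{q=1-thm} that $E_0FE_0$ has the kernel $\frac1{24}J(F)$, so $E_\theta FE_\theta$ is divisible by $\theta$. Grouping the $n+1$ propagators in adjacent pairs, we see that $\nu_n^+(F,\dots,F)$ is divisible by $(1-q)^{\lfloor (n+1)/2 \rfloor}$. For $n \ge 2$ it is also divisible by $q$, by Theorem \ref{q=0-thm}, because the Yang-Mills operator is linear when $r=1$. Its degree in $q$ is at most $n-1$. Hence it vanishes for $n=2,3$, and for $n=5$ it is $q(1-q)^3$ times an element independent of $q$. By (\ref{nu-Gamma}), only the statements about $F_0$ remain.

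Put $k=u-v=2l+1$, and let $\Pi_\pm$ be the projections onto the components of spin $l \pm \frac12$. By (\ref{B}), $Z^+\partial^+=v\,\Pi_++u\,\Pi_-$ on $\BB S \otimes {\cal R}_{u,v}$, so
$$
GF_0=\Bigl(\frac{\Pi_+}v+\frac{\Pi_-}u\Bigr)\circ\bigl(N\,{\bf f}+N^{-1}{\bf e}\bigr).
$$
The second factor preserves $k$ and changes $v$ by $\pm1$. For $\theta=0$ the regular functions form the range of $\Pi_+$ at $v=0$ and the range of $\Pi_-$ at $v=-k$. These positions are adjacent only when $k=1$, and then $\Pi_-=0$. So $E_0F_0E_0=0$, that is, $F_0 \in \ker J$.

Let $R(u,v)$ be the rational function of Theorem \ref{finite-thm} for the chain $(GF_0)^6$. For fixed $k$ it is a sum over closed walks of length six in the variable $v$. Such a walk visits each position at most three times, so the poles of $R$ in each variable have order at most three. Also $R$ has real coefficients. By (\ref{Eisenstein}),
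$$
\Gamma_6(F_0)=\tfrac12\sum_{1 \le i,j \le 3}c_{ij}\,\epsilon_i^+\epsilon_j^+,
\qquad c_{ij}=c_{ji} \in \BB R,
$$
where $c_{ij}$ is the sum of the coefficients of all the partial fractions $(u-a)^{-i}(v-b)^{-j}$ of $R$. Comparing the coefficients of $q^0$ and $q^1$ by means of (\ref{eps}), we get $c_{11}=0$ and
$$
\gamma(F_0)=(2\pi i)^3c_{12}+\tfrac12(2\pi i)^4c_{13}, \qquad \text{so} \qquad
\operatorname{Re}\gamma(F_0)=8\pi^4c_{13}.
$$

Let $r_b(u)$ be the coefficient of $(v-b)^{-3}$ in $R$. Then $c_{13}$ is the sum of the residues of the rational function $\sum_b r_b(k+b)$, that is, its coefficient of $k^{-1}$ at infinity. We compute this function for large integers $k$. A pole of order three in $v$ comes from the walks that pass through the singular position, in the range of $\Pi_+$, at all even steps or at all odd steps. Counting these two choices and the $k$ copies of the tensor product, we get
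$$
\sum_b r_b(k+b)=2k\tr(Q^3),
$$
where
$$
Q=\Pi_+\Bigl[{\bf e}\Bigl(\Pi_++\frac{\Pi_-}{k+1}\Bigr){\bf f}
+{\bf f}\Bigl(-\Pi_++\frac{\Pi_-}{k-1}\Bigr){\bf e}\Bigr]\Pi_+.
$$
The operator $Q$ preserves weights. The representation of spin $l+\frac12$ has an orthonormal basis of weight vectors $w_0,\dots,w_k$. By the Clebsch-Gordan formulas, the two $\BB S$-components of $w_j$ have squared lengths $j/k$ and $1-j/k$. Since ${\bf f}$ lowers the weight and ${\bf e}$ raises it, the eigenvalue of $Q$ on $w_j$ is
\begin{equation} \label{Q}
\frac jk\Bigl(1-\frac{j-1}{k+1}\Bigr)-\frac{k-j}k \cdot \frac j{k-1}
=\frac{2j(j-1)}{k(k^2-1)}.
\end{equation}
Therefore $2k\tr(Q^3)=\frac{16}{7k}+O(k^{-2})$. So $c_{13}=16/7$ and $\operatorname{Re}\gamma(F_0)=128\pi^4/7$.
\end{proof}

\begin{rem}
The operator $Q$ is itself an interaction between regular and doubly regular functions. Let $F \in \ker J$ and $\phi \in {\cal V}$. Since $E_0F\phi=0$, there is a Laurent polynomial $\phi_1$ with $\partial^+\phi_1=F\phi$. It is unique modulo ${\cal V}$, so $E_0F\phi_1 \in {\cal V}$ is well defined, quadratic in $F$ and equivariant. Replacing $F$ by $F+\partial^+f$ changes $F\phi_1$ by $\partial^+(f\phi_1+\frac12f^2\phi)$, which $E_0$ annihilates. We obtain a $\mathfrak{gl}(2,\HC)$-equivariant map
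$$
\operatorname{Sym}^2\bigl(\ker J/\partial^+(\Sh')\bigr) \otimes {\cal V} \to {\cal V},
$$
the analogue of Compton scattering. For $F=F_0$ its eigenvalues on the regular polynomials of degree $k-1 \ge 1$ are (\ref{Q}), so it is not zero.
\end{rem}

\end{document}
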